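\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\qed}{\hfill $\square$ \medskip}

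\begin{document}

\title{The cohomology of semistable loci over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
Let a reductive group $J$ over a $p$-adic field $F$ act linearly on a projective variety $X$. The Hilbert--Mumford inequalities for the $F$-rational one-parameter subgroups define an analytic open subset $X^{ss}$. Period domains arise in this way from flag varieties. We compute the compactly supported cohomology of $X^{ss}$ for arbitrary $J$ and $X$, with continuous $\ell$-adic and with arbitrary finite coefficients. It is an iterated extension of generalized Steinberg representations. The multiplicity of each of them is given by the cohomology of the preimage of an orthant under the moment map of $X(\C)$. We also treat compact quotients of $X^{ss}$.

\section{Introduction}

The subject of this paper is the \'etale cohomology of the spaces which one obtains by doing geometric invariant theory with rational one-parameter subgroups only. Orlik \cite{O2}, \cite{O3} computed it for period domains attached to a quasi-split group and a basic isocrystal. We give a formula which holds for every projective variety with an action of a reductive $p$-adic group.

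Let us recall the objects. Let $F$ be a finite extension of $\Q_p$ and let $J$ be a connected reductive group over $F$. Let $V$ be a representation of $J$ over a finite extension $E$ of $F$, and let $X\subset\PP(V)$ be a closed invariant subvariety, possibly singular. A point $x$ of the analytic space of $X$ is called semistable if Mumford's inequality $\mu(x,\lambda)\geq 0$ holds for all one-parameter subgroups (1-PS) $\lambda$ of $J$ defined over $F$. These points form an open subspace $X^{ss}$ with an action of $J(F)$. By Totaro's theorem (\cite{T}, \cite{DOR} Theorem 9.7.3), the period domain of Rapoport and Zink \cite{RZ} attached to any triple $(G,b,\{\mu\})$ is of this form. Here $J$ is the automorphism group of the isocrystal and $X$ is a flag variety of $G$.

Let $S\subset J$ be a maximal split torus, $\Delta$ a basis of the relative roots and $\omega_\alpha$, $\alpha\in\Delta$, the fundamental coweights. Assume for the moment that $J$ is semisimple. Embed $E$ into $\C$ and let $\Phi:X(\C)\to X^\ast(S)_{\mathbb R}$ be the moment map. For $I\subset\Delta$ and small $\varepsilon>0$ put
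$$X_I=\big\{x\in X(\C);\ \langle\Phi(x),\omega_\alpha\rangle<\varepsilon \mbox{ if and only if } \alpha\in I\big\}.$$
Our main result says that, up to extensions,
$$H^n_c(X^{ss},R)=\bigoplus_{I\subset\Delta} v^J_{P_I}\otimes H_c^{\,n-|\Delta\setminus I|}(X_I,R).$$
Here $v^J_{P_I}$ is a generalized Steinberg representation, and $R$ is $\Ql$ with $\ell\neq p$, or $\Z/N\Z$ with $N$ arbitrary. We also describe the Galois action on the multiplicity spaces. If $X$ is smooth and has, say, potentially good reduction, we determine the extensions of $J(F)$-modules for $R=\Ql$. In this case we also compute the Betti numbers of the smooth proper spaces which arise as quotients of $X^{ss}$ by cocompact lattices. The precise statements are in the next section. We do not determine the extensions for singular $X$ or for finite coefficients, nor the monodromy operator.

Earlier computations concern flag varieties. Drinfeld's half space and its compact quotients were treated by Schneider and Stuhler \cite{SS}, and its cohomology complex by Dat \cite{D}. The Euler--Poincar\'e characteristic of period domains is due to Kottwitz and Rapoport, see \cite{DOR}. For quasi-split $G$ and basic $b$, the individual groups were found by Orlik, with torsion coefficients for sufficiently general $\ell$ in \cite{O2} and with $\ell$-adic coefficients in \cite{O3}. Colmez, Dospinescu, Hauseux and Nizio\l{} \cite{CDHN} treated $p$-torsion coefficients under the same hypotheses, for $p\neq 2$. Compact quotients of semistable loci in flag varieties go back to van der Put and Voskuil \cite{PV}. For general $X$, Shram \cite{Sh} recently proved that $J(F)$ acts cocompactly on $X^{ss}$. I know of no published computation of the cohomology in this generality.

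The idea of resolving the constant sheaf by means of the Tits building comes from \cite{SS} and \cite{O2}. The complex of \cite{O2} uses that $\mu(x,\cdot)$ is linear on each chamber, so that an unstable point is destabilized by a vertex. This fails already for a regular nilpotent point of $\PP(\mathfrak{sl}_3)$. We construct a different complex which needs only the convexity of $\mu(x,\cdot)$, a property going back to Mumford \cite{MFK}. We filter it by Bruhat cells, as in the Solomon--Tits theorem and its topological form \cite{BS}. The filtration proves exactness. It also computes the cohomology, because its spectral sequence degenerates by a comparison of volumes. This step uses neither weights nor Ext-groups, which is why it works for all coefficients.

Section 2 contains the notation, the results and some examples. The complex is constructed in Section 3 and evaluated in Section 4. Section 5 deals with compact quotients.

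\section{Notation and the main result}

Let $F,E,J,V,X,S,\Delta$ be as above, with $J$ reductive. Let $P_0\supset S$ be the minimal parabolic subgroup given by $\Delta$, and let $W$ be the relative Weyl group. For $I\subset\Delta$ let $P_I$ be the standard parabolic subgroup, so that $P_\emptyset=P_0$ and $P_\Delta=J$. Put $\cB_I=J(F)/P_I(F)$ and $\Gamma_E=Gal(\overline E/E)$. Let $R$ be $\Ql$ with $\ell\ne p$, or $\Z/N\Z$. We write
$$i^J_{P_I}=C^\infty(\cB_I,R),\qquad v^J_{P_I}=i^J_{P_I}\Big/\sum_{I\subsetneq I'}i^J_{P_{I'}}.$$

Put $\fa=X_\ast(S)_{\mathbb R}$. Let $\omega_\alpha\in X_\ast(S\cap J_{der})_{\mathbb R}$ be dual to $\Delta$, and let $\zeta_1,\dots,\zeta_z$ be a basis of the common kernel of the roots. For $A\subset\Delta$ let $\fa_A^+$ be the closed cone generated by the $\omega_\alpha$, $\alpha\notin A$, and the $\pm\zeta_j$. So $\fa^+=\fa^+_\emptyset$ is the dominant chamber, and $\fa_A^+$ is the face on which $A$ vanishes.

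Let $\fX$ be the Berkovich space of $X_{\Cp}$. It is a compact Hausdorff space. We denote a Zariski open subset of $X$ and its preimage in $\fX$ by the same letter. The points of $\PP(V)$ are lines in $V$. Let $V=\bigoplus V_\chi$ be the weight decomposition under $S$. For $x=[\sum v_\chi]$ let $\wt(x)=\{\chi;\,v_\chi\neq0\}$, let $\Pi(x)\subset\fa^\ast$ be its convex hull, and put
$$h(x,\lambda)=\min_{\chi\in\wt(x)}\langle\chi,\lambda\rangle,\qquad \lambda\in\fa .$$
This is $-\mu(x,\lambda)$. It is concave in $\lambda$, and
\begin{equation}\label{inv}
h(\dot wx,w\lambda)=h(x,\lambda),\qquad h(gx,\lambda)=h(x,\lambda)\ \mbox{ for } g\in P_A,\ \lambda\in\fa_A^+ ,
\end{equation}
where $\dot w\in J(F)$ represents $w\in W$. Put
$$U_\lambda=\{x\in X;\ h(x,\lambda)\le0\},\qquad U_A=\bigcap_{\lambda\in\fa^+_A}U_\lambda .$$
The set $U_\lambda$ is the complement of $\PP(\bigoplus_{\langle\chi,\lambda\rangle>0}V_\chi)$, so only finitely many $U_\lambda$ occur. Hence $U_A$ is Zariski open and $P_A$-stable, and it increases with $A$. Since every rational 1-PS is conjugate under $J(F)$ to a dominant one, we have
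$$X^{ss}=\bigcap_{g\in J(F)}gU_\emptyset\subset\fX .$$
This set is open because $\cB_\emptyset$ is compact. For $R=\Ql$ we mean by $H_c^\ast(X^{ss},R)$ the continuous cohomology of Huber \cite{H}, as in \cite{O3}.

For an open subset $U$ let $\Z_U$ be the constant sheaf on $U$ extended by zero. For $I\subset\Delta$ let $\cM_I$ be the complex with terms
$$\cM_I^q=\bigoplus_{A\subset\Delta\setminus I,\ |A|=q}\Z_{U_A},$$
whose differentials are the alternating sums of the inclusions. Put
$$M^n_I=H^n(X_{\overline E},\cM_I\otimes R).$$
This is an $R$-module of finite length with an action of $\Gamma_E$.

Fix an embedding $\overline E\subset\C$ and a Hermitian form on $V_\C$ for which the $V_\chi$ are orthogonal. The moment map $\Phi:X(\C)\to\fa^\ast$ is given by $\Phi([v])=\sum_\chi\|v_\chi\|^2\chi/\|v\|^2$. Put
$$O_I=\left\{\xi\in\fa^\ast;\ \begin{array}{l}\langle\xi,\omega_\alpha\rangle<\varepsilon\ \ (\alpha\in I),\quad \langle\xi,\omega_\alpha\rangle\geq\varepsilon\ \ (\alpha\notin I),\\ |\langle\xi,\zeta_j\rangle|<\varepsilon\ \ (1\le j\le z)\end{array}\right\}$$
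and $X_I=\Phi^{-1}(O_I)$.

\begin{Theorem}\label{main}
(i) The $J(F)\times\Gamma_E$-module $H^n_c(X^{ss},R)$ has a finite filtration whose successive quotients have the form $v^J_{P_I}\otimes\rho$, with $I\subset\Delta$ and $\rho$ a $\Gamma_E$-module. The modules $\rho$ belonging to a fixed $I$ are the successive quotients of a filtration of $M_I^n$.

(ii) For all sufficiently small $\varepsilon>0$ there are isomorphisms of $R$-modules
$$M^n_I\cong H_c^{\,n-|\Delta\setminus I|}(X_I,R).$$
\end{Theorem}

For $R=\Ql$ the $v^J_{P_I}$ are irreducible and pairwise non-isomorphic, so the theorem gives the Jordan--H\"older multiplicities in each degree. The Euler--Poincar\'e characteristic depends only on the fixed points of $S$. On a connected component $Z$ of $X^S(\C)$ the map $\Phi$ is constant. We write $e(Z)$ for the Euler number of $Z$.

\begin{Corollary}\label{euler}
In the Grothendieck group of $J(F)$-representations,
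$$\sum_n(-1)^n[H^n_c(X^{ss},\Ql)]=\sum_{I\subset\Delta}\ \sum_{Z:\ \Phi(Z)\in O_I}(-1)^{|\Delta\setminus I|}\,e(Z)\,[v^J_{P_I}].$$
\end{Corollary}

For the remaining results we take $R=\Ql$ and assume:
\begin{itemize}
\item[(P)] $X$ is smooth, and for every $b$ a lift of the geometric Frobenius acts on $H^b(X_{\overline E},\Ql)$ with eigenvalues of weight $b$.
\end{itemize}
This holds if $X$ is smooth and has potentially good reduction or a cell decomposition. The kernels of the weights of $V$ and of the simple roots cut $\fa^+$ into a finite set $\Sigma$ of relatively open cones. We order it by $\tau\le\sigma$ if $\tau\subset\overline\sigma$. For $\sigma\in\Sigma$ put $U_\sigma=U_\lambda$ with any $\lambda\in\sigma$, and let $I(\sigma)$ be the set of simple roots vanishing on $\sigma$. If $\tau\le\sigma$, then $U_\sigma\subset U_\tau$ and $I(\sigma)\subset I(\tau)$. So the simplicial coboundary makes
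$$\cE_b^q=\bigoplus_{\sigma_0<\dots<\sigma_q} i^J_{P_{I(\sigma_q)}}\otimes H^b_c(U_{\sigma_0,\overline E},\Ql)$$
into a complex $\cE_b$.

\begin{Theorem}\label{smooth}
Assume (P). Then $H^n_c(X^{ss},\Ql)\cong\bigoplus_b H^{n-b}(\cE_b)$ as representations of $J(F)$.
\end{Theorem}

\begin{Theorem}\label{quot}
Assume (P). Let $J$ be semisimple and almost $F$-simple of rank $d=|\Delta|\geq1$. Suppose that every $x\in X^{ss}$ is stable, i.e.\ that $0$ is an interior point of $\Pi(x)$. Let $\Lambda\subset J(F)$ be a torsion-free cocompact lattice and put $m=\dim H^d(\Lambda,\Q)$. Then $Y=\Lambda\backslash X^{ss}$ is a smooth proper analytic space, and up to semisimplification of $\Gamma_E$-modules
$$H^n(Y,\Ql)\cong H^n(X_{\overline E},\Ql)\oplus\bigoplus_{I\subset\Delta}\big(M_I^{\,n+|I|}\big)^{\oplus m}.$$
In particular $b_n(Y)=b_n(X)+m\sum_I\dim H_c^{\,n-d+2|I|}(X_I,\Q)$.
\end{Theorem}

\noindent{\bf Examples:} a) For a non-empty period domain with $G$ quasi-split and $b$ basic, let $x$ lie in the Bruhat cell of a Kostant representative $w$. On $\fa^+$ the function $h(x,\cdot)$ is a positive multiple of the linear form $(w\mu-\nu,\cdot)$, in the notation of \cite{O3}. On this cell $\cM_I$ is therefore acyclic, unless $I=\{\alpha;\,(w\mu-\nu,\omega_\alpha)\le0\}$. In that case the cell contributes $R(-l(w))$ in degree $2l(w)+|\Delta\setminus I|$. These are the terms of Orlik's formula. Theorems \ref{main} and \ref{smooth} apply without any hypothesis on $G$ and $b$.

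b) Let $J=SL_3$ and $X=\PP(\mathfrak{sl}_3)$. Then $\Sigma$ consists of the origin, two rays and the open chamber, and $X\setminus U_\sigma$ is $\emptyset$, $\PP^1$ and $\PP^2$ respectively. Theorem \ref{smooth} gives
$$H^2_c=v^J_{P_0},\qquad H^4_c=v^J_{P_0},\qquad H^5_c=i^J_{P_0}/\Ql,\qquad H_c^{2j}=\Ql\quad(3\le j\le7),$$
and all other groups vanish. In contrast to a), the representation $H^5_c$ is not semisimple.

c) Let $J=SL_2$ and $X=(\PP^1)^{2s+1}$ in its Segre embedding. Then $X^{ss}$ consists of the tuples in which no $F$-rational point occurs more than $s$ times. Theorem \ref{quot} gives $b_{2j}(Y)=\binom{2s+1}{j}$, $b_{2j+1}(Y)=m\binom{2s+1}{j}$ for $j<s$, and $b_{2s+1}(Y)=2m\binom{2s+1}{s}$. For $s=0$ this is a Mumford curve of genus $m$.

\section{The fundamental complex}

We begin with the Bruhat cells. For $w\in W$ put
$$C_w=P_0(F)\dot wP_0(F)/P_0(F),\qquad I(w)=\{\alpha\in\Delta;\ w\alpha>0\}.$$
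If $I\subset I(w)$, then $C_w$ maps homeomorphically onto its image in $\cB_I$, and $\cB_I$ is the disjoint union of these images. Let $\mathcal U$ be the group of $F$-points of the unipotent radical of $P_0$. The subgroup $\mathcal U_w$ belonging to the roots $\beta>0$ with $w^{-1}\beta<0$ acts simply transitively on $C_w$.

Choose a regular dominant 1-PS $\eta$ of $S$ and put $t=\eta(p^{-1})$. Then $t$ multiplies the $\mathcal U$-invariant measure on $C_w$ by
$$c_w=|p|_F^{-\langle\varrho-w\varrho,\eta\rangle},$$
where $\varrho$ is half the sum of the positive roots, counted with multiplicity. Since $\varrho$ is regular dominant, $c_w$ increases strictly along the Bruhat order, and we can choose $\eta$ so that the $c_w$ are pairwise distinct. We order $W$ totally by the size of $c_w$. Then the union $\cB_I^{\geq w}$ of the cells $C_{w'}\subset\cB_I$ with $w'\geq w$ is open. For $I'\subset I$, its preimage in $\cB_{I'}$ lies in $\cB_{I'}^{\geq w}$.

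For a $P_I$-stable Zariski open subset $U\subset X$, consider the open set
$$\widetilde U=\{(gP_I,x);\ x\in gU\}\subset\cB_I\times\fX ,$$
and put $\cK(I,U)=\pr_\ast\Z_{\widetilde U}$, where $\pr$ is the projection to $\fX$. The functor $\pr_\ast$ is exact, since $\cB_I$ is profinite. The stalk of $\cK(I,U)$ at $x$ consists of the locally constant functions with compact support on $\{gP_I;\ x\in gU\}$. We define
$$\cK^q=\bigoplus_{I\subset A\subset\Delta,\ |A\setminus I|=q}\cK(I,U_A).$$
For $\alpha\notin A$ let $d_\alpha:\cK(I,U_A)\to\cK(I,U_{A\cup\{\alpha\}})$ be the extension by zero. For $\alpha\in I$ let $d_\alpha:\cK(I,U_A)\to\cK(I\setminus\{\alpha\},U_A)$ be minus the pull-back. These maps commute. Order $\Delta$ and give $d_\alpha$ the sign $(-1)^r$, where $r$ is the number of elements of $A\setminus I$ preceding $\alpha$. Together with the pull-back maps $\Z_{X^{ss}}\to\cK(I,U_I)$, we obtain a $J(F)\times\Gamma_E$-equivariant complex of sheaves on $\fX$:
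\begin{equation}\tag{$*$}
0\to\Z_{X^{ss}}\to\cK^0\to\cK^1\to\dots\to\cK^{|\Delta|}\to0 .
\end{equation}

The sections supported over the sets $\cB_I^{\geq w}$ define a decreasing $P_0(F)\times\Gamma_E$-stable filtration of $\cK^\bullet$, which we call the Bruhat filtration. To describe its graded pieces, call a bounded complex $\cG$ on $\fX$ {\it elementary for} $P_I$ if its terms are finite sums of sheaves $\Z_U$, with $U\subset X$ Zariski open and $P_I$-stable, and its differentials are integral combinations of inclusions. Let $B\subset\cB_I$ be locally closed. Replacing each $U$ by $\widetilde U$ and restricting, we get a complex $\cG_B$ on $B\times\fX$. Its stalk at $(gP_I,x)$ is $\cG_{g^{-1}x}$.

\begin{Lemma}\label{graded}
We have $\gr^w\cK^\bullet=\pr_!(\cG^w)_{C_w}$, where $\cG^w$ is elementary for $P_0$ and has a natural quasi-isomorphism $\cG^w\to\cM_{I(w)}$.
\end{Lemma}

\proof The summand $\cK(I,U_A)$ contributes to $\gr^w$ only if $I\subset I(w)$. In that case the pull-back maps induce the identity over $C_w$. So we can take $\cG^w=\bigoplus\Z_{U_A}[-|A\setminus I|]$, the sum being over all $A$ and all $I\subset A\cap I(w)$. The terms with $A\cap I(w)\neq\emptyset$ form a subcomplex. It is acyclic, because for fixed $A$ the terms form a cube of isomorphisms of positive dimension. The quotient is $\cM_{I(w)}$. \qed

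\begin{Theorem}\label{acyclic}
The complex $(*)$ is exact.
\end{Theorem}

\proof We look at the stalk at $x\in\fX$. Taking sections with compact support is exact on the locally profinite space $C_w$. By Lemma \ref{graded}, $\gr^w\cK^\bullet_x$ is therefore acyclic as soon as $\cM_{I(w)}$ is acyclic at all points $y=(u\dot w)^{-1}x$ with $u\in\mathcal U$. Put $D=\Delta\setminus I(w)$. This set is empty only for $w=1$, and $\cM_\Delta=\Z_{U_\emptyset}$.

Suppose that $x\in X^{ss}$. Then $y$ lies in every $U_A$, so $\cM_{I(w),y}$ is acyclic for $w\ne1$. Hence the projection $\cK_x^\bullet\to\cM_{\Delta,x}=\Z$ is a quasi-isomorphism. The augmentation is a section of it.

Suppose that $x\notin X^{ss}$. By equivariance we may assume $x\notin U_\emptyset$. Then $\gr^1\cK^\bullet_x$ is acyclic. By continuity and homogeneity of $h(x,\cdot)$, there is a regular dominant $\lambda_0$ with $h(x,\lambda_0)\geq1$. Let $w\neq1$, let $y$ be as above, and consider the convex polyhedron
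$$T=\{\lambda\in\fa;\ h(y,\lambda)\geq1\}.$$
By (\ref{inv}) it contains $\lambda_1=w^{-1}\lambda_0$. The roots in $D$ are negative on $\lambda_1$, and the other simple roots are positive on $\lambda_1$.

We have $y\in U_A$ if and only if $T\cap\fa_A^+=\emptyset$. Thus $\cM_{I(w),y}$ is a subcomplex of the acyclic complex $\bigoplus_{A\subset D}\Z[-|A|]$, with quotient
\begin{equation}\label{nerve}
\bigoplus_{A\subset D,\ T\cap\fa^+_A\neq\emptyset}\Z[-|A|].
\end{equation}
If $Q=T\cap\fa^+$ is empty, this quotient is zero. Otherwise it is, up to a shift, the augmented cochain complex of the nerve of the covering of
$$Q'=\bigcup_{\alpha\in D}T\cap\fa^+_{\{\alpha\}}$$
by the convex polyhedra $T\cap\fa^+_{\{\alpha\}}$. For $\lambda\in Q$ put
$$s(\lambda)=\min_{\alpha\in D}\frac{\langle\alpha,\lambda\rangle}{\langle\alpha,\lambda\rangle-\langle\alpha,\lambda_1\rangle}\in[0,1).$$
The map $\lambda\mapsto(1-s(\lambda))\lambda+s(\lambda)\lambda_1$ moves $\lambda$ towards $\lambda_1$ until a root of $D$ vanishes. It is a continuous retraction of $Q$ onto $Q'$. Since $Q$ is convex, $Q'$ is contractible. By the nerve theorem (\ref{nerve}) is acyclic. So all graded pieces of $\cK_x^\bullet$ are acyclic. \qed

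For smooth $X$ we shall need a variant. Let $\cL^\bullet$ be the complex with terms
$$\cL^q=\bigoplus_{\sigma_0<\dots<\sigma_q}\cK(I(\sigma_q),U_{\sigma_0})$$
and the simplicial coboundary.

\begin{Corollary}\label{fine}
The complex $\cL^\bullet$ is a resolution of $\Z_{X^{ss}}$.
\end{Corollary}

\proof Let $\Sigma_A$ be the set of cones of $\Sigma$ contained in $\fa^+_A$. Let $\mathcal R_A^q=\bigoplus\Z_{U_{\sigma_0}}$, the sum being over the chains $\sigma_0<\dots<\sigma_q$ in $\Sigma_A$. This is an elementary complex for $P_A$. Its stalk at $x$ is the relative cochain complex of the order complex of $\Sigma_A$ modulo that of $\Sigma_A(x)=\{\sigma\in\Sigma_A;\ x\notin U_\sigma\}$. The former is contractible, since $\Sigma_A$ has a least element. The cones in $\Sigma_A(x)$ partition the convex set $\{\lambda\in\fa_A^+;\ h(x,\lambda)>0\}$, and their open stars are convex subsets of it. So the latter order complex is homotopy equivalent to this set. It is empty for $x\in U_A$ and contractible otherwise. Hence $\Z_{U_A}\to\mathcal R_A$ is a resolution, compatible with the restriction maps $\mathcal R_A\to\mathcal R_{A'}$ for $A\subset A'$.

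Substitute these resolutions into $(*)$. We get a double complex with terms $\cK(I,U_{\sigma_0})$, indexed by chains in $\Sigma$ and by $I\subset A\subset I(\sigma_q)$. Fix the chain. For fixed $I\neq I(\sigma_q)$, the terms with varying $A$ form an acyclic cube. Therefore the pull-back maps $\cK(I(\sigma_q),U_{\sigma_0})\to\cK(I,U_{\sigma_0})$ into the terms with $A=I$ define a quasi-isomorphism from $\cL^\bullet$ to the total complex. \qed

\section{The computation}

For an analytic space $Z$ over $\Cp$, let $\nu$ be the morphism from its \'etale site to its topological space. Put $\Upsilon_Z=\mathbf R\nu_\ast R$ if $R$ is finite, and
$$\Upsilon_Z=\big(\mathbf R\nu_\ast \mathbf R\varprojlim\nolimits_r\Z/\ell^r\Z\big)\otimes\Q$$
if $R=\Ql$. A morphism $f:Z'\to Z$ induces a map $f^\ast\Upsilon_Z\to\Upsilon_{Z'}$, which is an isomorphism if $f$ is a local isomorphism. Write $\Upsilon=\Upsilon_\fX$. For a bounded complex $\cG$ of flat abelian sheaves on $\fX$ put
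$$H^n(\cG)=H^n(\fX,\cG\otimes\Upsilon).$$
We compute these groups by Godement resolutions, so that group actions and filtrations exist on the level of complexes. For $U\subset\fX$ open we have $H^n(\Z_U)=H^n_c(U,R)$ (\cite{H} Lemma 2.3, \cite{F} 4.1).

If $U$ is Zariski open, this group is the algebraic cohomology $H^n_c(U_{\overline E},R)$. This is the comparison theorem of Berkovich for finite $R$ (\cite{B} Theorem 7.1.1) and of Huber for $\ell$-adic coefficients (\cite{H} Section 4). It follows that for an elementary complex $\cG$, the module $H^n(\cG)$ is the \'etale cohomology of the corresponding complex on $X_{\overline E}$. In particular it has finite length, and $H^n(\cM_I)=M^n_I$. If $\cG$ is elementary for $P_I$, then $P_I(F)$ acts trivially on $H^n(\cG)$, because the algebraic group $P_I$ is connected.

\begin{Proposition}\label{family}
Let $\cG$ be elementary for $P_I$ and let $B\subset\cB_I$ be locally closed. Then
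$$H^n(\pr_!\cG_B)=C_c^\infty(B,H^n(\cG)),$$
compatibly with the actions of $\Gamma_E$ and of the stabilizer of $B$ in $J(F)$.
\end{Proposition}

\proof Let $Z$ be the analytic space of $J_{\Cp}\times X_{\Cp}$, and let $\iota:J(F)\times\fX\to Z$ be the natural continuous map. We claim that $\pr^\ast\Upsilon\to\iota^\ast\Upsilon_Z$ is an isomorphism. For finite $R$ both stalks at $(g,x)$ are the Galois cohomology of the completed residue field of $x$ (\cite{B} Proposition 4.2.4). Let $R=\Ql$. The point $\iota(g,x)$ has a basis of neighbourhoods $\mathbb D\times\Omega$, where $\mathbb D$ is an open polydisc around $g$ and $\Omega$ is an open neighbourhood of $x$. For all $r$, the spaces $\mathbb D\times\Omega$ and $\Omega$ have the same cohomology with coefficients in $\Z/\ell^r\Z$ (\cite{B} Section 7.4). The claim follows by passing to the derived limit over $r$ and then to the stalk.

The action map $a$ is the composite of $\pr$ with the automorphism $(g,x)\mapsto(g,gx)$. So the claim yields an isomorphism $a^\ast\Upsilon\cong\pr^\ast\Upsilon$ on $J(F)\times\fX$. On $\{g\}\times\fX$ it is the natural isomorphism $g^\ast\Upsilon\cong\Upsilon$.

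Choose a continuous section $s:\cB_I\to J(F)$. The homeomorphism $(b,x)\mapsto(b,s(b)x)$ of $B\times\fX$ pulls $\cG_B\otimes\pr^\ast\Upsilon$ back to $\pr^\ast(\cG\otimes\Upsilon)$. By the projection formula we obtain the asserted isomorphism. The value of a class at $b$ is its restriction to $\{b\}\times\fX$, translated by $s(b)^{-1}$. As $P_I(F)$ acts trivially on $H^n(\cG)$, this value does not depend on $s$. The equivariance follows. \qed

For an $R$-module $L$ of finite length put $C_w(L)=C^\infty_c(C_w,L)$.

\begin{Lemma}\label{volume}
Let $\varphi:C_w(L)\to C_{w'}(L')$ be a homomorphism of $R[P_0(F)]$-modules. If $w<w'$, then $\varphi=0$. If $w=w'$, then $\varphi$ is induced by a homomorphism $L\to L'$.
\end{Lemma}

\proof Identify $C_w$ with $\mathcal U_w$. Choose a compact open subgroup $K_0\subset\mathcal U_w$ with $tK_0t^{-1}\supset K_0$, and put $K_j=t^jK_0t^{-j}$ for $j\in\Z$. These groups exhaust $\mathcal U_w$ and form a basis of neighbourhoods of $1$. Hence the functions $1_{K_0}\cdot e$, $e\in L$, generate $C_w(L)$. The function $f=\varphi(1_{K_0}\cdot e)$ is $K_0$-invariant and satisfies
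\begin{equation}\label{self}
t^jf=\sum_{u\in K_j/K_0}uf,\qquad j\geq0 .
\end{equation}
We have $[K_1:K_0]=c_w$. Comparing the volumes of the supports for $j=1$ gives
$$c_{w'}\cdot{\rm vol}({\rm supp}\,f)\le c_w\cdot{\rm vol}({\rm supp}\,f).$$
So $f=0$ if $w<w'$. If $w=w'$, choose $j\geq 0$ with ${\rm supp}\,f\subset K_j$. The right side of (\ref{self}) is $K_j$-invariant and supported in $K_j$, so it equals $1_{K_j}\cdot e'$ for some $e'\in L'$. Thus $f=1_{K_0}\cdot e'$. \qed

The lemma has the following consequence.
\begin{itemize}
\item[(D)] Let a complex of $R[P_0(F)]$-modules carry a decreasing filtration indexed by $W$, such that each $H^n(\gr^w)$ has the form $C_w(L)$. Then its spectral sequence degenerates, i.e.\ $\gr^wH^n=H^n(\gr^w)$.
\end{itemize}
Indeed, a first non-zero differential would be a map $C_w(L)\to C_{w'}(L')$ with $w<w'$.

Let $\mathcal A$ be the category of $R[J(F)]$-modules with a decreasing $P_0(F)$-stable filtration indexed by $W$, such that each $\gr^w$ has the form $C_w(L)$. Morphisms are $J(F)$-linear maps preserving the filtrations. The module $i^J_{P_I}\otimes L$, filtered by supports, lies in $\mathcal A$. Its piece $\gr^w$ is $C_w(L)$ if $I\subset I(w)$, and zero otherwise.

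\begin{Proposition}\label{category}
(i) The category $\mathcal A$ is abelian. The forgetful functor and the functors $\gr^w$ are exact.

(ii) The module $v^J_{P_I}\otimes L$ lies in $\mathcal A$. Its piece $\gr^w$ is $C_w(L)$ if $I(w)=I$, and zero otherwise.

(iii) Let $\mathcal S\subset\mathcal A$ be the full subcategory of finite iterated extensions of objects $v^J_{P_I}\otimes\kappa$, where $\kappa$ is a residue field of $R$. Then $\mathcal S$ is closed under kernels, cokernels and extensions. Its simple objects are the $v^J_{P_I}\otimes\kappa$, and it contains all $i^J_{P_I}\otimes L$.
\end{Proposition}

\proof Let $\varphi$ be a morphism in $\mathcal A$. By Lemma \ref{volume}, the kernel and the cokernel of $\gr^w\varphi$ have the form $C_w(L)$. So (D) applies to $\varphi$, viewed as a complex with two terms. It says that $\varphi$ is strict, and that its kernel and cokernel with the induced filtrations lie in $\mathcal A$. This proves (i). Assertion (ii) follows by applying $\gr^w$ to the presentation of $v^J_{P_I}\otimes L$.

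By (i), a morphism vanishes if all its graded pieces vanish. By (ii) there are thus no non-zero morphisms between the objects $v^J_{P_I}\otimes\kappa$ for different pairs $(I,\kappa)$. The last non-zero step of the filtration of $v^J_{P_I}\otimes\kappa$ is $C_w(\kappa)$, where $C_w$ is the open cell of $\cB_I$. It generates the module under $J(F)$, since the translates of this cell cover $\cB_I$. By Lemma \ref{volume} the endomorphism ring is therefore $\kappa$.

Now we use Ringel's theorem (\cite{Ri} 1.2). Given objects of an abelian category whose endomorphism rings are division rings and which have no non-zero morphisms between them, their finite iterated extensions form a subcategory closed under kernels, cokernels and extensions, with the given objects as simple objects.

It remains to treat $i^J_{P_I}\otimes L$, and we may assume $L=\kappa$. Add up the submodules $i^J_{P_{I'}}\otimes\kappa$, $I'\supset I$, one at a time in order of decreasing $|I'|$. The successive quotient belonging to $I'$ is a quotient of $v^J_{P_{I'}}\otimes\kappa$ with the same graded pieces. So the two coincide. \qed

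\noindent{\bf Proof of Theorem \ref{main}:} (i) Let $\cK^{\geq q}$ be the subcomplex of $\cK^\bullet$ formed by the terms of degree at least $q$. Its graded pieces for the Bruhat filtration come from the corresponding truncations of $\cG^w$, which are elementary. By Proposition \ref{family} and (D), all $H^n(\cK^{\geq q})$ lie in $\mathcal A$. The long exact sequences of
$$0\to\cK^{\geq q+1}\to\cK^{\geq q}\to\cK^q[-q]\to0$$
preserve the filtrations, so they are exact sequences in $\mathcal A$. By Proposition \ref{family} we have $H^b(\cK(I,U_A))=i^J_{P_I}\otimes H^b_c(U_A,R)$, which lies in $\mathcal S$. By descending induction on $q$, all $H^n(\cK^{\geq q})$ lie in $\mathcal S$. For $q=0$, Theorem \ref{acyclic} and Lemma \ref{graded} show that $H=H^n_c(X^{ss},R)$ lies in $\mathcal S$, with
$$\gr^wH=C_w(M^n_{I(w)}).$$

The group $\Gamma_E$ acts on $H$ by automorphisms in $\mathcal S$. So it preserves the socle filtration of $H$ in $\mathcal S$ and the isotypic components of its layers. These components have the form $v^J_{P_I}\otimes\rho$. Fix $I$ and choose $w$ with $I(w)=I$. The exact functor $\gr^w$ sends $v^J_{P_I}\otimes\rho$ to $C_w(\rho)$ and kills the components belonging to other subsets of $\Delta$. By Lemma \ref{volume}, the resulting filtration of $C_w(M^n_I)$ comes from a filtration of $M_I^n$ with successive quotients $\rho$.

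(ii) Consider the open convex sets
$$N_A=\{\xi\in\fa^\ast;\ \langle\xi,\omega_\alpha\rangle<\varepsilon\ \ (\alpha\notin A),\quad |\langle\xi,\zeta_j\rangle|<\varepsilon\ \ (1\le j\le z)\}.$$
By the separation theorem, $x\in U_A$ if and only if $\Pi(x)$ meets the cone of all $\xi$ which are non-positive on $\fa^+_A$. Only finitely many polytopes $\Pi(x)$ occur. So for small $\varepsilon$ this condition is equivalent to $\Pi(x)\cap N_A\ne\emptyset$. As $\Phi(x)\in\Pi(x)$, we obtain an open inclusion $\Phi^{-1}(N_A)\subset U_A(\C)$. We claim that it induces an isomorphism on $H^\ast_c$.

Stratify $X(\C)$ by the value of $\wt(x)$. It suffices to prove the claim on each stratum $Z\subset U_A(\C)$. Let $\Pi^\circ$ be the relative interior of the polytope belonging to $Z$. The map $\Phi$ sends each orbit of $\exp(\fa)\subset S(\C)$ in $Z$ diffeomorphically onto $\Pi^\circ$ (\cite{A} Theorem 2). Hence $Z\cong Z_0\times\Pi^\circ$, where $Z_0$ is a fibre of $\Phi|_Z$ and $\Phi$ is the second projection. Then $Z\cap\Phi^{-1}(N_A)=Z_0\times(\Pi^\circ\cap N_A)$. Since $\Pi^\circ\cap N_A$ is a non-empty open convex subset of $\Pi^\circ$, the claim follows.

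By Artin's comparison theorem and the claim, $M^n_I$ is the cohomology of $X(\C)$ with values in the pull-back of the complex
\begin{equation}\label{orthant}
\bigoplus_{A\subset\Delta\setminus I}R_{N_A}[-|A|].
\end{equation}
Put $D(\xi)=\{\alpha;\ \langle\xi,\omega_\alpha\rangle\geq\varepsilon\}$. A point $\xi$ lies in $N_A$ if and only if $\xi\in N_\Delta$ and $D(\xi)\subset A$. So the stalk of (\ref{orthant}) at $\xi$ is acyclic unless $\xi\in N_\Delta$ and $D(\xi)=\Delta\setminus I$. This means that (\ref{orthant}) is quasi-isomorphic to $R_{O_I}[-|\Delta\setminus I|]$. \qed

\noindent{\bf Proof of Corollary \ref{euler}:} The varieties $U_A$ and $U_A^S$ have the same compactly supported Euler number. So the Euler characteristic of $\cM_I$ can be computed on $X^S$. Now apply Theorem \ref{main} (i), together with the proof of (ii) for $X^S$ in place of $X$. \qed

\noindent{\bf Proof of Theorem \ref{smooth}:} Choose a 1-PS $\lambda\in\sigma$. The number $h(x,\lambda)$ is the weight of $\lambda$ at the limit of $\lambda(u)x$ for $u\to0$. So $U_\sigma$ and its complement are unions of Bia\l ynicki-Birula strata \cite{BB}, which are affine space bundles over smooth projective varieties. Hence the Hodge structure on $H^b_c$ of either set is pure of weight $b$. Therefore $H^b_c(U_\sigma)\to H^b(X)$ is injective, and by (P) the Frobenius eigenvalues on $H^b_c(U_\sigma)$ have weight $b$.

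Corollary \ref{fine} and Proposition \ref{family} give an equivariant spectral sequence
$$E_1^{q,b}=\cE_b^q\Longrightarrow H_c^{q+b}(X^{ss},\Ql).$$
Different rows have no Frobenius eigenvalue in common. So the spectral sequence degenerates at $E_2$, and the generalized eigenspaces split the filtration of the abutment $J(F)$-equivariantly. \qed

\section{Compact quotients}

We keep the hypotheses of Theorem \ref{quot}.

\begin{Lemma}\label{proper}
The group $\Lambda$ acts freely and properly on $X^{ss}$, and $Y$ is smooth and proper.
\end{Lemma}

\proof Fix a norm on $V$ for which a basis of weight vectors is orthonormal. Let $Z\subset X^{ss}$ be compact. We claim that $\|gv\|/\|v\|\to\infty$ as $g$ leaves the compact subsets of $J(F)$, uniformly for $[v]\in Z$. By the Cartan decomposition, $J(F)=\Omega_1S(F)\Omega_2$ with compact sets $\Omega_i$. Replacing $Z$ by $\Omega_2Z$, we may assume $g\in S(F)$. Near a point $x\in Z$, the ratios $\|v_\chi\|/\|v\|$ with $\chi\in\wt(x)$ are bounded below. Since $0$ is interior to $\Pi(x)$, we have $\max_{\chi\in\wt(x)}|\chi(g)|\to\infty$. The claim follows by compactness.

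Applying the claim to $g$ and to $g^{-1}$, we see that $gZ\cap Z=\emptyset$ for $g$ outside a compact set. So $\Lambda$ acts properly. It acts freely because it is torsion-free. Thus $Y$ is separated, smooth and without boundary. By \cite{Sh} Theorem B, $X^{ss}$ is covered by the $J(F)$-translates of a compact set. Hence $Y$ is compact. \qed

Let $\cE$ be a bounded complex with terms $\cE^q=\bigoplus_I i^J_{P_I}\otimes L_I^q$, where the $L^q_I$ are finite-dimensional $\Gamma_E$-modules. Suppose that its differentials are sums of maps (inclusion)$\,\otimes\,$(equivariant linear map). Then the spaces $L_\Delta^q$ form a complex $L_\Delta$, and the spaces $\bigoplus_{I'\subset I}L^q_{I'}$ form a complex $L_{\subset I}$. We write $H^n(\Lambda;\cE)$ for the cohomology of $\Z\otimes^{\mathbf L}_{\Z[\Lambda]}\cE$. The next statement extends the computation in \cite{SS} Section 5 to such complexes.

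\begin{Proposition}\label{homology}
Up to semisimplification of $\Gamma_E$-modules,
$$H^n(\Lambda;\cE)\cong H^n(L_\Delta)\oplus\bigoplus_IH^{n+|I|}(L_{\subset I})^{\oplus m}.$$
\end{Proposition}

\proof We may extend scalars to $\C$. By Shapiro's lemma, $\Z\otimes^{\mathbf L}_{\Z[\Lambda]}\cE$ has the dual $\mathbf R\Hom_{J(F)}(\cE,C^\infty(\Lambda\backslash J(F)))$, formed in smooth representations. We use two facts. First, $\Ext^k_{J(F)}(v^J_{P_I},v^J_{P_{I'}})$ is one-dimensional if $k=|I\cup I'|-|I\cap I'|$, and zero otherwise \cite{O1}. Second, since $J$ is almost simple, the only unitary $v^J_{P_I}$ are $\C$ and $St=v^J_{P_0}$ (\cite{BW} XI.4).

The representation $C^\infty(\Lambda\backslash J(F))$ is admissible and is a direct sum of irreducible unitary representations. A summand which is not a constituent of $i^J_{P_0}$ has a different cuspidal support and contributes nothing. So only $\C$ and $St$ matter. The multiplicity of $\C$ is one. That of $St$ is $m$, as one sees by taking $\cE=\C$.

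For $I\neq\Delta$, duality and Frobenius reciprocity identify $\Ext^\ast(i^J_{P_I},\C)$ with the cohomology of the Levi quotient of $P_I$ with values in the modulus character. It vanishes, because this character is non-trivial on the centre. So the summand $\C$ contributes $H^n(L_\Delta)$.

Choose an injective resolution $St\to\mathcal I^\bullet$, and let $T(\pi)$ be the chain complex dual to $\Hom_{J(F)}(\pi,\mathcal I^\bullet)$. The functor $T$ is exact, and the homology of $T(v^J_{P_I})$ is a line in degree $|I|$. The kernel of $i^J_{P_I}\to v^J_{P_I}$ has the constituents $v^J_{P_{I'}}$ with $I'\supsetneq I$. So the homology of $T$ of this kernel lies in degrees greater than $|I|$. Hence a generator of the line lifts to a cycle $z_I\in T_{|I|}(i^J_{P_I})$. For each $I'$, the images of the $z_I$ with $I\supset I'$ form a basis of the homology of $T(i^J_{P_{I'}})$. This follows by induction along the filtration used in the proof of Proposition \ref{category}. Now send $e\in L^q_{I'}$, viewed in $L_{\subset I}$, to $({\rm image\ of\ }z_I)\otimes e$. This defines a $\Gamma_E$-equivariant map of complexes
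$$\bigoplus_IL_{\subset I}[\,|I|\,]\longrightarrow T(\cE).$$
It is a quasi-isomorphism for each term of $\cE$, hence for $\cE$. \qed

\noindent{\bf Proof of Theorem \ref{quot}:} By Lemma \ref{proper}, $X^{ss}\to Y$ is a topological covering with group $\Lambda$ and compact base, and $\Upsilon|_{X^{ss}}$ is the pull-back of $\Upsilon_Y$. The $\Lambda$-module $\Z$ has a finite free resolution, given by the Bruhat--Tits building. Therefore
$$\mathbf R\Gamma(Y,\Ql)=\Z\otimes^{\mathbf L}_{\Z[\Lambda]}\mathbf R\Gamma_c(X^{ss},\Ql).$$
By Corollary \ref{fine}, $\mathbf R\Gamma_c(X^{ss},\Ql)$ is the total complex of a double complex with columns $\mathbf R\Gamma(\fX,\cL^q\otimes\Upsilon)$. The canonical truncations of the columns give an equivariant filtration whose graded pieces are quasi-isomorphic to $\cE_b[-b]$. Frobenius acts on $H^\ast(\Lambda;\cE_b)$ with weight $b$. So the resulting spectral sequence degenerates, and $H^n(Y,\Ql)$ has the graded pieces $H^{n-b}(\Lambda;\cE_b)$.

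We apply Proposition \ref{homology} to $\cE_b$. The complex $L_\Delta$ is $H^b(X_{\overline E},\Ql)$ in degree zero. The space $H^q(L_{\subset I})$ is the multiplicity space of $v^J_{P_I}$ in $H^q(\cE_b)$, as one sees by applying $\gr^w$ with $I(w)=I$. By Theorem \ref{main} and the spectral sequence in the proof of Theorem \ref{smooth}, the sum of these spaces over $q+b=k$ has the same semisimplification as $M^k_I$. This gives the first formula. The second follows from Theorem \ref{main} (ii). \qed

\begin{thebibliography}{CDHN}

\bibitem[A]{A} M. F. Atiyah, {\it Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).

\bibitem[B]{B} V. G. Berkovich, {\it \'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BS]{BS} A. Borel, J.-P. Serre, {\it Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976).

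\bibitem[BW]{BW} A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CDHN]{CDHN} P. Colmez, G. Dospinescu, J. Hauseux, W. Nizio\l, {\it $p$-adic \'etale cohomology of period domains}, Math. Ann. 381 (2021).

\bibitem[D]{D} J.-F. Dat, {\it Espaces sym\'etriques de Drinfeld et correspondance de Langlands locale}, Ann. Sci. \'ENS 39 (2006).

\bibitem[DOR]{DOR} J.-F. Dat, S. Orlik, M. Rapoport, {\it Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, 2010.

\bibitem[F]{F} L. Fargues, {\it Cohomologie des espaces de modules de groupes $p$-divisibles et correspondances de Langlands locales}, Ast\'erisque 291 (2004).

\bibitem[H]{H} R. Huber, {\it A comparison theorem for $\ell$-adic cohomology}, Compositio Math. 112 (1998).

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

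\bibitem[O1]{O1} S. Orlik, {\it On extensions of generalized Steinberg representations}, J. Algebra 293 (2005).

\bibitem[O2]{O2} S. Orlik, {\it The cohomology of period domains for reductive groups over local fields}, Invent. Math. 162 (2005).

\bibitem[O3]{O3} S. Orlik, {\it The continuous cohomology of period domains over local fields}, arXiv:math/0505409.

\bibitem[PV]{PV} M. van der Put, H. Voskuil, {\it Symmetric spaces associated to split algebraic groups over a local field}, J. reine angew. Math. 433 (1992).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, {\it Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem[Ri]{Ri} C. M. Ringel, {\it Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[SS]{SS} P. Schneider, U. Stuhler, {\it The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).

\bibitem[Sh]{Sh} V. Shram, {\it Cocompactness in $p$-adic period domains}, arXiv:2611.40733.

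\bibitem[T]{T} B. Totaro, {\it Tensor products in $p$-adic Hodge theory}, Duke Math. J. 83 (1996).

\end{thebibliography}

\end{document}
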